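\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bG}{\mathbf G}
\newcommand{\fm}{\mathfrak m}
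\newcommand{\eps}{\varepsilon}
\newcommand{\VERT}{\vert\kern-0.3ex\vert\kern-0.3ex\vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{An equivalence theorem for nonlinear approximations\\ of stochastic Burgers-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the limits of general local finite difference schemes for systems of Burgers type driven by additive space-time white noise. The schemes are discrete in space and time, and may depend on the solution and its difference quotients in a nonlinear, merely measurable way. Under natural boundedness assumptions, a scheme converges to the equation with given coefficients if and only if two explicit Gaussian averages of the scheme converge to these coefficients. A fixed scheme either converges uniformly, at a rate arbitrarily close to the optimal value $\frac12$, or has no continuous limit. Classical consistency does not determine the limit: upwind and ENO schemes create a discontinuous drift, and the minmod limiter can halve the transport speed.
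\end{abstract}

\section{Introduction}

This article asks what a finite difference scheme computes when it is applied to a system of Burgers type,
\begin{equation}\label{e:main}
du=\bigl[\Delta u+F(u)+G(u)\partial_xu\bigr]dt+dW,\qquad u(0)=u^0,
\end{equation}
on the circle $\T=\R/2\pi\Z$. The unknown takes values in $\R^n$, the function $G$ is matrix-valued, and $W$ is an $L^2$-cylindrical Wiener process with respect to a filtration $(\cF_t)$.

As a function of $x$, the solution is as rough as a Brownian path. The product $G(u)\partial_xu$ is therefore a kind of stochastic integral in space, and its value depends on how it is approximated. Hairer and Voss \cite{HV11} observed this numerically and predicted that a one-sided difference quotient produces an extra reaction term. Hairer and Maas \cite{HM12} proved this when $G$ is a gradient. For general smooth $G$, Hairer \cite{Hai11} gave a meaning to \eqref{e:main} using controlled rough paths \cite{Gub04}, and multiplicative noise was treated in \cite{HW13}. Hairer, Maas and Weber \cite{HMW14} then showed that a large class of approximations converges, at rate almost $\frac16$, to an equation in which $F$ is corrected by a multiple of $\dv G$. For additive noise, Hairer and Matetski \cite{HM16} raised the rate to almost $\frac12$. Higher orders have recently been reached by special schemes for equations whose nonlinearity is a total derivative or contains no derivative \cite{DGK26,AGK26}.

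The results of \cite{HM12,HMW14,HM16} concern schemes in which $G$ is smooth and $\partial_x$ is replaced by a \emph{linear} operator. This is what makes the discrete nonlinearity a Riemann sum for a rough integral. The schemes designed for transport problems are of a different kind. The upwind scheme \cite{CIR52} chooses its stencil according to the sign of $G(u)$. Limiters \cite{vL74} compare neighbouring difference quotients, and ENO schemes \cite{OS91} depend on them discontinuously. Under white noise, neighbouring quotients on a mesh of size $\eps$ differ by an amount of order $\eps^{-1/2}$, so these switches act at every point and every time step. The scheme then has no Taylor expansion, which the works above and the general discretisation theories \cite{HM18,EH19} both require.

We show that all such schemes can be treated at once. The result is an equivalence theorem in the spirit of Lax and Richtmyer \cite{LR56}, with a different notion of consistency: the scheme has to be tested on the Gaussian increments of the linear equation instead of on smooth functions. To our knowledge, no convergence result for \eqref{e:main} was previously available for non-conservative upwind, limited or ENO schemes.

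That a Gaussian average of a microscopic nonlinearity determines a macroscopic coefficient is familiar from the weak universality of the KPZ equation, due to Hairer and Quastel \cite{HQ18} and extended in \cite{HX19,KWX24}. There the scaling is more singular than ours, but the nonlinearity depends on the gradient alone and has some smoothness. An influence of the time discretisation on the limit was found for KPZ in \cite{CM18}.

Our proof does not use rough paths. It replaces the nonlinearity by its conditional expectation and doubles the conditioning time repeatedly. This is the mechanism of L\^e's stochastic sewing lemma \cite{Le20}, and it is also reminiscent of the renormalisation group approaches \cite{Kup16,Duc25}. For $G=0$, sewing was used to treat irregular reaction terms in \cite{ABLM24} and their discretisation in \cite{BDG23,GHR24}. Our stability estimate follows the idea, going back to \cite{CG16}, of viewing the difference of two solutions as the solution of a Young equation.

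\subsection{Assumptions and statement of the main result}

Let $\eps=2\pi/N$ and $\tau=\lambda\eps^2$, where $\lambda>0$ is fixed. We identify functions on the grid with step functions that are constant on the cells $[j\eps,(j+1)\eps)$, and write $\Pi$ for averaging over cells. For $t\in\tau\N$ the scheme is
\begin{equation}\label{e:scheme}
u_\eps(t+\tau)=Au_\eps(t)+H\Bigl(\tau\cS_\eps(u_\eps(t))+\Pi(W_{t+\tau}-W_t)\Bigr),\qquad u_\eps(0)=\Pi u^0 .
\end{equation}
For other times we put $u_\eps(t)=u_\eps(\fl t)$, where $\fl t$ denotes the last point of $\tau\N$ not exceeding $t$. The operators $A$ and $H$ multiply the grid function $j\eps\mapsto e^{\mathrm ij\xi}$ by $\hat A(\xi)$ and $\hat H(\xi)$.

\begin{assumption}\label{a:lin}
The symbols $\hat A,\hat H$ are smooth, real, even and $2\pi$-periodic. Moreover $\hat A(\xi)=1-\lambda\xi^2+O(\xi^4)$, $|\hat A|<1$ outside $2\pi\Z$, $\hat H(0)=1$, and $\hat H$ has no zeros.
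\end{assumption}

This covers the explicit Euler method for $\lambda<\frac12$, and the implicit Euler and Crank--Nicolson methods for all $\lambda$. To describe the nonlinear part, fix a finite interval $J\subset\Z$ containing $0$ and set
\[
\nabla_jf(x)=\frac{f(x+(j+1)\eps)-f(x+j\eps)}{\eps},\qquad z(f)=\bigl(\sqrt\eps\,\nabla_jf\bigr)_{j\in J}.
\]
Every translation invariant function of the values in this stencil can be written as
\[
\cS_\eps(f)(x)=\eps^{-1/2}\,\Psi_\eps\bigl(f(x),z(f)(x)\bigr),\qquad \Psi_\eps:\R^n\times(\R^n)^J\to\R^n .
\]
For instance, $F(f)+G(f)\nabla_0f$ corresponds to $\Psi_\eps(y,z)=G(y)z_0+\sqrt\eps F(y)$.

\begin{assumption}\label{a:growth}
The functions $\Psi_\eps$ are Borel measurable. There is $m\ge1$ such that, for every $K$, one has $|\Psi_\eps(y,z)|\le C_K(1+|z|)^m$ for all $|y|\le K$, all $z$ and all $\eps$.
\end{assumption}

The function $\mu(\xi)=\lambda\hat H(\xi)^2(2-2\cos\xi)/(1-\hat A(\xi)^2)$ is smooth and strictly positive. Define
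\[
\Sigma_{ij}=\frac1{2\pi}\int_{-\pi}^\pi\cos((i-j)\xi)\,\mu(\xi)\,d\xi,\qquad
c_j=\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos(j\xi)-\cos((j+1)\xi)}{2-2\cos\xi}\,\mu(\xi)\,d\xi .
\]
Let $Z=(Z_j)_{j\in J}$ be centred Gaussian with $\E[Z_i\otimes Z_j]=\Sigma_{ij}\,\mathrm{Id}$. The matrix
\[
D^\eps_j(y)=\sum_{i\in J}(\Sigma^{-1})_{ji}\,\E\bigl[\Psi_\eps(y,Z)\otimes Z_i\bigr]
\]
is the mean of the distributional derivative $\partial_{z_j}\Psi_\eps(y,\cdot)$ under the law of $Z$. The \emph{effective coefficients} of the scheme are
\begin{equation}\label{e:eff}
G_\eps=\sum_{j\in J}D_j^\eps,\qquad
F_\eps=\eps^{-1/2}\,\E\Psi_\eps(\cdot,Z)-\dv\Lambda_\eps,\qquad\text{where}\quad \Lambda_\eps=\sum_{j\in J}c_jD^\eps_j .
\end{equation}
The divergence is taken row by row, in the sense of distributions. We write $\cC^\beta$ for the H\"older--Besov space $B^\beta_{\infty,\infty}(\R^n)$. The next assumption excludes a divergent drift.

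\begin{assumption}\label{a:drift}
For every $\chi\in C_c^\infty(\R^n)$, the family $\chi F_\eps$ is bounded in $\cC^{-1}$.
\end{assumption}

Given Assumption~\ref{a:growth}, this only restricts the first term of $F_\eps$. It holds automatically if $\Psi_\eps$ is odd in $z$ up to an error of order $\sqrt\eps$. Our last assumption allows both $\frac12$-H\"older and Brownian initial data.

\begin{assumption}\label{a:init}
The function $u^0$ is continuous and $\cF_0$-measurable, and for every $p<\infty$ one has $\|u^0(x)\|_{L^p(\Omega)}\le C_p$ and $\|u^0(x)-u^0(x')\|_{L^p(\Omega)}\le C_p|x-x'|^{1/2}$.
\end{assumption}

Let $\bar G\in\cC^\alpha_{\rm loc}$ and $\bar F\in\cC_{\rm loc}^{\alpha-1}$ for some $\alpha\in(0,1)$. We show in Section~\ref{s:sol} that
\begin{equation}\label{e:limit}
d\bar u=\bigl[\Delta\bar u+\bar F(\bar u)+\bar G(\bar u)\partial_x\bar u\bigr]dt+dW,\qquad \bar u(0)=u^0,
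\end{equation}
has a unique maximal solution, which for smooth coefficients is that of \cite{Hai11}. Let $T_K$ be the first time at which $\|\bar u(t)\|_\infty\ge K$.

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:lin}--\ref{a:drift}, the following are equivalent.
\begin{itemize}
\item[(a)] $G_\eps\to\bar G$ and $F_\eps\to\bar F$ in the sense of distributions.
\item[(b)] For every $u^0$ satisfying Assumption~\ref{a:init} and all $K,T>0$, the error
\[
\mathcal E_\eps=\sup_{t\le T\wedge T_K}\|\bar u(t)-u_\eps(t)\|_\infty
\]
tends to $0$ in probability.
\end{itemize}
Suppose that they hold, let $\chi\in C_c^\infty$ equal $1$ on the ball of radius $K+2$, and put
\[
\delta_\eps=\sqrt\eps+\|\chi(G_\eps-\bar G)\|_{\cC^{-1}}+\|\chi(F_\eps-\bar F)\|_{\cC^{-2}} .
\]
Then $\delta_\eps\to0$, and $\Prob[\mathcal E_\eps\ge\delta_\eps^{1-\kappa}]\to0$ for every $\kappa>0$.
\end{theorem}

For a scheme given by a fixed formula we obtain a dichotomy.

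\begin{corollary}\label{c:main}
Let Assumptions \ref{a:lin} and \ref{a:init} hold, and let $\Psi_\eps=\Psi+\sqrt\eps\,\Phi+\eps\,\Upsilon_\eps$, where $\Psi$, $\Phi$ and $\Upsilon_\eps$ satisfy Assumption~\ref{a:growth}. Suppose that $|\Psi(y,z)-\Psi(y',z)|\le C_K|y-y'|^\alpha(1+|z|)^m$ for $|y|,|y'|\le K$, and let $D_j$ be the mean derivatives of $\Psi$.
\begin{itemize}
\item[(i)] If $\E\Psi(\cdot,Z)\equiv0$, then $\Prob[\mathcal E_\eps\ge\eps^{\frac12-\kappa}]\to0$ for every $\kappa>0$, with
\[
\bar G=\sum_{j\in J}D_j,\qquad \bar F=\E\Phi(\cdot,Z)-\sum_{j\in J}c_j\dv D_j .
\]
\item[(ii)] If $\E\Psi(y,Z)\ne0$ and $u^0\equiv y$, then $\sup_{t\le\eps^{1/4}}\|u_\eps(t)-y\|_\infty$ does not tend to $0$ in probability. In particular, $u_\eps$ does not converge uniformly to a continuous limit on any time interval starting at $0$.
\end{itemize}
\end{corollary}

\begin{remark}
Classical consistency is the identity $\Psi(y,\eta,\dots,\eta)=G(y)\eta$. When $|J|\ge2$, it concerns a null set for the law of $Z$. Here are some classically consistent examples. Take $n=1$, $G$ locally Lipschitz and $\Phi=F(y)$, and use the Crank--Nicolson method with the three-point Laplacian. Then $\mu\equiv\frac12$, the $Z_j$ are independent with variance $\frac12$, and $c_j=\frac14$ for $j\ge0$, $c_j=-\frac14$ for $j<0$. With $G^\pm=\max(\pm G,0)$, part (i) gives the following limits.
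\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{scheme}&\Psi&\bar G&\bar F\\\hline
\text{forward difference}&Gz_0&G&F-\frac14G'\\
\text{upwind}&G^+z_0-G^-z_{-1}&G&F-\frac14|G|'\\
\text{second order ENO}&G^+e_+-G^-e_-&G&F-\bigl(\frac18+\frac{\sqrt3}{4\pi}\bigr)|G|'\\
\text{minmod slope}&G\operatorname{minmod}(z_{-1},z_0)&\frac12G&F\\
\text{van Leer slope}&2G\,(z_{-1}z_0)^+/(z_{-1}+z_0)&\frac2\pi G&F
\end{array}
\]
Here $e_+=z_0-\frac12\mathsf m(z_1-z_0,z_0-z_{-1})$, where $\mathsf m$ selects the argument of smaller modulus, and $e_-$ is its mirror image. To compute the ENO constant, write $\mathsf m(s+d,s-d)=s-|d|\operatorname{sign}s$, where $s$ and $d$ are independent with variances $\frac14$ and $\frac34$. This shows that the mean derivative of $e_+$ in $z_{-1}$ is $\frac14-\frac{\sqrt3}{2\pi}$, while all its mean derivatives sum to $1$.

The first line is the correction of \cite{HV11,HM12}. For Burgers' equation, $G(u)=-u$, upwinding adds the drift $-\frac14\operatorname{sign}u$, and passing to second order makes this error slightly larger. The limited slopes give the wrong speed even when $G$ is constant. The time step matters too: for the explicit Euler method, the constant $\frac14$ in the first two lines becomes $1/(4\sqrt{1-2\lambda})$.
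\end{remark}

\begin{remark}
The exponent $\frac12$ cannot be improved. Indeed, $\bar u$ differs from the solution of the linear equation by a $C^1$ function, so its oscillation over a cell is of order at least $\sqrt\eps$. See \cite{DG01} for lower bounds at grid points.
\end{remark}

\begin{remark}
No regularity of $\Psi_\eps$ is assumed in Theorem~\ref{t:main}. The H\"older condition on the limiting coefficients enters only through the stability estimate for \eqref{e:limit}. We do not treat multiplicative noise. Since time is discrete here, the semi-discrete approximations of \cite{HM16} are analogues of our linear examples rather than special cases.
\end{remark}

\subsection{Structure of the article}

Section~\ref{s:time} contains two elementary facts about integration in time. In Section~\ref{s:sol} we define and solve \eqref{e:limit}. Section~\ref{s:approx} compares the discrete and continuous linear evolutions and derives the Gaussian expansion behind \eqref{e:eff}. Section~\ref{s:cons} shows that every scheme approximately solves the equation with its own effective coefficients. The main results are proved in Section~\ref{s:conv}, and a bound on the discrete heat kernel is given in the appendix.

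\subsection{Spaces, norms and notation}

From now on we fix $T\ge1$, a number $\kappa\in(0,\alpha/20)$, and
\[
\gamma=\tfrac34-\kappa .
\]
All times and scales lie in a bounded interval depending only on $T$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, with $2\le p<\infty$, and $\E_s$ for conditional expectation given $\cF_s$. The heat semigroup is $S_t$ and its kernel is $P_t$. Implicit constants never depend on $\eps$, on scales, or on points of space-time, and $N$ is always large.

Let $g_\rho$ be the centred Gaussian density on $\R^n$ with covariance $\rho\,\mathrm{Id}$. For a pair $\bG=(G,F)$ and $\beta\in[0,1]$, set
\[
\VERT\bG\VERT_\beta=\sup_{0<\rho\le1}\rho^{\beta/2}\bigl(\|g_\rho*G\|_\infty+\rho^{1/2}\|g_\rho*F\|_\infty\bigr).
\]
This is equivalent to the norm of $\cC^{-\beta}\times\cC^{-1-\beta}$ if $\beta>0$, and of $L^\infty\times\cC^{-1}$ if $\beta=0$; see \cite[Chapter~2]{BCD11}. Clearly $\VERT\bG\VERT_\beta\le\VERT\bG\VERT_0^{1-\beta}\VERT\bG\VERT_1^\beta$. If $\bG\in\cC^\alpha\times\cC^{\alpha-1}$, then $\VERT\bG\VERT_0$ and $\VERT\partial_l\bG\VERT_{1-\alpha}$ are finite.

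For a random field $B$ we use a pointwise moment norm and a pathwise norm,
\[
\la B\ra_{\gamma',p}=\sup_{s<t}\esssup_x\frac{\|B_t(x)-B_s(x)\|_p}{(t-s)^{\gamma'}},\qquad
[B]_{\gamma',t}=\sup_{s<r\le t}\frac{\|B_r-B_s\|_{L^q(\T)}}{(r-s)^{\gamma'}},
\]
where $q=2/\kappa$. We abbreviate $[B]_t=[B]_{(1+\kappa)/2,t}$. For $\gamma'<\gamma''$ and $p$ large, Kolmogorov's criterion gives
\begin{equation}\label{e:kolm}
\bigl\|[B]_{\gamma',T}\bigr\|_p\lesssim\la B\ra_{\gamma'',p},\qquad \la B_{\cdot\wedge\zeta}\ra_{\gamma',p}\lesssim\la B\ra_{\gamma'',p}.
\end{equation}
The second bound holds for any random time $\zeta$, provided that $B$ is continuous in $t$ for each $x$.

A \emph{drift} is an adapted continuous $L^2(\T)$-valued process $B$ with $B_0=0$ and $\la B\ra_{\gamma,p}<\infty$ for all $p$. The symbol $\lesssim_B$ means that the implicit constant has the form $C(1+\la B\ra_{\gamma,p'})^{m'}$. Here $p'$ may depend on the moment being estimated, but $m'$ depends only on $m$.

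\section{Integration in time}\label{s:time}

The nonlinearity of \eqref{e:main} is not a function, but at each fixed $x$ its time integral will turn out to be a drift. For a drift $B$, define $I_{s,t}=\int_s^tS_{t-r}\,dB_r$ by integration by parts:
\begin{equation}\label{e:I}
I_{s,t}=S_{t-s}(B_t-B_s)-\int_s^t\Delta S_{t-r}(B_t-B_r)\,dr,\qquad (\cI B)_t=I_{0,t}.
\end{equation}
Then $v=\cI B$ satisfies $v_t=S_{t-s}v_s+I_{s,t}$, and $B_t=v_t-\int_0^t\Delta v_r\,dr$ as distributions in $x$.

\begin{lemma}
For $k\in\{0,1\}$, $\sigma\ge0$ and $s<t$,
\begin{gather}
\|\partial_x^kS_\sigma I_{s,t}(x)\|_p\lesssim(t-s)^{\gamma-k/2}\la B\ra_{\gamma,p},\label{e:Imom}\\
\|v_t\|_{C^1}+(t-s)^{-1/2}\|v_t-v_s\|_\infty\lesssim[B]_t .\label{e:Ipath}
\end{gather}
In \eqref{e:Imom}, only the values of $B$ on $[s,t]$ are involved.
\end{lemma}

\begin{proof}
For \eqref{e:Imom}, insert $\|\partial_x^kP_r\|_{L^1}\lesssim r^{-k/2}$ into \eqref{e:I} and use Minkowski's inequality. The integral converges because $\gamma>\frac12$. In the same way, $\|\partial_x^kS_r\|_{L^q\to L^\infty}\lesssim r^{-k/2-\kappa/4}$ gives $\|\partial_x^kI_{s,t}\|_\infty\lesssim(t-s)^{(1-k)/2+\kappa/4}[B]_t$. Together with $\|S_hv_s-v_s\|_\infty\lesssim h^{1/2}\|v_s\|_{C^1}$, this proves \eqref{e:Ipath}.
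\end{proof}

Put $\Xi_{s,t}=\int_s^tS_{t-r}\,dW_r$ and $X_t=S_tu^0+\Xi_{0,t}$. To a drift $B$ we associate the process $u=X+\cI B$, so that
\begin{equation}\label{e:dec}
u_t=S_{t-s}u_s+\Xi_{s,t}+I_{s,t}.
\end{equation}
The standard bounds on $X$, together with \eqref{e:Imom}, give
\begin{equation}\label{e:ureg}
\|u_t(x)-u_s(x')\|_p\lesssim_B|t-s|^{1/4}+|x-x'|^{1/2},\qquad\|\partial_xS_\sigma u_t(x)\|_p\lesssim_B\sigma^{-1/4}.
\end{equation}

The next lemma is a single step of the proof of the stochastic sewing lemma \cite{Le20}.

\begin{lemma}\label{l:sew}
Let $f,\tilde f$ be measurable adapted processes with $\|f_r\|_p,\|\tilde f_r\|_p\le a_1$, and let $0\le b\le\sigma$. Suppose that for each $r$ there is $r'\in[(r-\sigma)_+,r]$ with $\|\E_{r'}(f_{r+b}-\tilde f_r)\|_p\le a_2$. Then, with $h=t-s$,
\[
\Bigl\|\int_s^t(f_r-\tilde f_r)\,dr\Bigr\|_p\lesssim a_1\sqrt{\sigma h}+a_2h .
\]
\end{lemma}

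\begin{proof}
This is trivial if $h\le\sigma$. Otherwise we may replace the integral by $\int_s^{t-b}(f_{r+b}-\tilde f_r)\,dr$, at a cost of $2a_1\sigma$. Let $M_i$ be the part of this integral over $[i\sigma,(i+1)\sigma]$. It is $\cF_{(i+2)\sigma}$-measurable, and $\|M_i\|_p\le2a_1\sigma$. The norms of the variables $\E_{(i-1)_+\sigma}M_i$ sum to at most $a_2h$. Along each residue class of $i$ modulo $3$, the variables $M_i-\E_{(i-1)_+\sigma}M_i$ are martingale differences. By the inequalities of Burkholder and Minkowski, their sum has norm $\lesssim a_1\sigma\sqrt{h/\sigma}$.
\end{proof}

\section{Definition and well-posedness of the solution}\label{s:sol}

Let $\rho(\sigma)=\int_0^\sigma P_{2r}(0)\,dr\asymp\sqrt\sigma$ be the variance of a component of $\Xi_{0,\sigma}(x)$. For a pair $\bG=(G,F)$, set
\begin{gather*}
\Gamma_\sigma(y,\eta)=(g_{\rho(\sigma)}*G)(y)\,\eta+(g_{\rho(\sigma)}*F)(y),\qquad
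\cN_\sigma(f)=\Gamma_\sigma(S_\sigma f,\partial_xS_\sigma f),\\
\cB^\sigma_t[\bG,u]=\int_0^t\cN_\sigma(u_r)\,dr .
\end{gather*}
For $k\ge0$ we have
\begin{equation}\label{e:Gamma}
|D_y^k\Gamma_\sigma|\lesssim\sigma^{-\frac{1+\beta+k}4}(1+\sigma^{1/4}|\eta|)\VERT\bG\VERT_\beta,\qquad |D_y^kD_\eta\Gamma_\sigma|\lesssim\sigma^{-\frac{\beta+k}4}\VERT\bG\VERT_\beta .
\end{equation}
The components of $S_\sigma\Xi_{s,s+b}(x)$ have variance $\rho(\sigma+b)-\rho(\sigma)$. Since $P_r$ is even, they are independent of the centred variable $\partial_xS_\sigma\Xi_{s,s+b}(x)$. Hence, for $\cF_s$-measurable $y,\eta$,
\begin{equation}\label{e:mart}
\E_s\Gamma_\sigma\bigl(y+S_\sigma\Xi_{s,s+b}(x),\ \eta+\partial_xS_\sigma\Xi_{s,s+b}(x)\bigr)=\Gamma_{\sigma+b}(y,\eta).
\end{equation}

\begin{proposition}\label{p:B}
Let $B$ be a drift, $u=X+\cI B$, $0\le\beta\le1-8\kappa$ and $\VERT\bG\VERT_\beta\le1$. For $0\le b\le2\sigma$, pointwise in $x$,
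\begin{equation}\label{e:N}
\|\cN_\sigma(u_s)\|_p\lesssim_B\sigma^{-\frac{1+\beta}4},\qquad
\|\E_s\cN_\sigma(u_{s+b})-\cN_{\sigma+b}(u_s)\|_p\lesssim_B\sigma^{\frac{1-\beta}4-\kappa},
\end{equation}
and, uniformly in $\sigma$,
\begin{equation}\label{e:Bbound}
\la\cB^\sigma[\bG,u]\ra_{\frac{3-\beta}4-\kappa,\,p}\lesssim_B1 .
\end{equation}
If $\beta=0$, then for $\sigma'\le\sigma$,
\begin{equation}\label{e:Bdiff}
\la\cB^\sigma[\bG,u]-\cB^{\sigma'}[\bG,u]\ra_{\frac12+\kappa,\,p}\lesssim_B\sigma^{\frac14-2\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound in \eqref{e:N} follows from \eqref{e:Gamma} and \eqref{e:ureg}. By \eqref{e:dec} and \eqref{e:mart},
\[
\E_s\cN_\sigma(u_{s+b}-I_{s,s+b})=\cN_{\sigma+b}(u_s).
\]
By \eqref{e:Imom}, restoring $I_{s,s+b}$ changes the two arguments of $\Gamma_\sigma$ by $O(\sigma^\gamma)$ and $O(\sigma^{\gamma-1/2})$ in every $L^p$. By \eqref{e:Gamma}, each of these changes costs $\sigma^{\gamma-1/2-\beta/4}$, which is the second bound.

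Now apply Lemma~\ref{l:sew} to $f=\cN_\sigma(u)$ and $\tilde f=\cN_{\sigma+b}(u)$ with $b\le\sigma$, and sum over a geometric sequence of scales. With $h=t-s$, this gives
\begin{equation}\label{e:Bd}
\Bigl\|\int_s^t\bigl(\cN_\sigma(u_r)-\cN_{\sigma'}(u_r)\bigr)dr\Bigr\|_p\lesssim_B\sigma^{\frac{1-\beta}4-\kappa}h^{1/2},\qquad\sigma'\le\sigma .
\end{equation}
If $\sigma\ge h$, the increment bound in \eqref{e:Bbound} follows directly from \eqref{e:N}. If $\sigma<h$, first use \eqref{e:Bd} to replace $\cN_\sigma$ by $\cN_h$. Finally, \eqref{e:Bdiff} follows from \eqref{e:Bd} when $h\ge\sigma$ and from \eqref{e:Bbound} when $h<\sigma$.
\end{proof}

Thus $\cB^0[\bG,u]=\lim_{\sigma\to0}\cB^\sigma[\bG,u]$ exists whenever $\VERT\bG\VERT_0<\infty$, and \eqref{e:Bbound}, \eqref{e:Bdiff} extend to it. Taking $\beta=1-8\kappa$ in \eqref{e:Bbound}, we also get
\begin{equation}\label{e:coef}
\la\cB^\sigma[\bG,u]\ra_{\frac12+\kappa,\,p}\lesssim_B\VERT\bG\VERT_0^{8\kappa}\,\VERT\bG\VERT_1^{1-8\kappa}.
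\end{equation}

\begin{definition}
Let $\VERT\bG\VERT_0<\infty$. A \emph{solution} of \eqref{e:main} is a process $u=X+\cI B$, where $B$ is a drift with $\la B\ra_{3/4,p}<\infty$ for all $p$ and $B=\cB^0[\bG,u]$.
\end{definition}

\subsection{A priori bound and stability}

The following two lemmas apply to approximate solutions, so that they can later be used for the scheme.

\begin{lemma}\label{l:apriori}
Let $\VERT\bG\VERT_0\lesssim1$ and $\sigma>0$. Let $B$ be a drift and $u=X+\cI B$, and suppose that $B_t=(\cB^\sigma[\bG,u]+R)_{t\wedge\zeta}$ for a random time $\zeta$. Suppose also that $R$ is continuous in $t$ and that $\la R\ra_{\gamma+\kappa/2,p}\lesssim1$ for all $p$. Then, uniformly in $\sigma$,
\[
\la B\ra_{\gamma,p}+\la\cB^\sigma[\bG,u]\ra_{3/4,p}\lesssim1\qquad\text{for all }p .
\]
\end{lemma}

\begin{proof}
Take $p$ large, and let $\fm(t)<\infty$ be the norm $\la B\ra_{\gamma,p}$ computed on $[0,t]$. Put $f^\sigma_r=\Gamma_\sigma(S_\sigma u_r,\partial_xS_\sigma X_r)$, so that $\|f_r^\sigma\|_p\lesssim\sigma^{-1/4}$. By \eqref{e:Gamma},
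\[
|\Gamma_\sigma(y+y',\eta)-\Gamma_\sigma(y,\eta)|\lesssim(\sigma^{-1/4}+|\eta|)\,(\sigma^{-1/4}|y'|)^{3/4}.
\]
We use this with $y'=S_\sigma I_{s,s+b}(x)$, $b\le\sigma$, and apply H\"older's inequality with exponents $4p$ and $4p/3$. By \eqref{e:mart}, \eqref{e:Imom} and $\gamma\ge\frac23$,
\[
\|\E_sf^\sigma_{s+b}-f_s^{\sigma+b}\|_p\lesssim\sigma^{-1/4}\bigl(\sigma^{\gamma-1/4}\fm(T)\bigr)^{3/4}\lesssim\sigma^{1/16}\fm(T)^{3/4}.
\]
Summing Lemma~\ref{l:sew} over the scales below $t-s$, as in the previous proof, yields
\[
\Bigl\|\int_s^tf^\sigma_r\,dr\Bigr\|_p\lesssim\bigl(1+\fm(T)^{3/4}\bigr)(t-s)^{3/4}.
\]
The rest of the nonlinearity is bounded pointwise: $|\cN_\sigma(u_r)-f_r^\sigma|\lesssim|\partial_xS_\sigma(\cI B)_r|$, whose $L^p$ norm is $\lesssim\fm(r)$. We use \eqref{e:kolm} to stop $\int f^\sigma$ and $R$, and the bound $\int_s^t\fm\le(t-s)^{3/4}(\int_0^t\fm^4)^{1/4}$ for the rest. This gives
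\[
\fm(t)^4\lesssim1+\fm(T)^3+\int_0^t\fm(r)^4\,dr .
\]
Gronwall's lemma gives $\fm(T)^4\lesssim1+\fm(T)^3$, hence $\fm(T)\lesssim1$. The bound on $\cB^\sigma$ then follows from the same estimates.
\end{proof}

\begin{lemma}\label{l:stab}
Let $\bG\in\cC^\alpha\times\cC^{\alpha-1}$ and $\sigma>0$. For $i=1,2$, let $B^i$ be drifts, $u^i=X+\cI B^i$ and $R^i=B^i-\cB^\sigma[\bG,u^i]$. There is a random variable $\Theta\ge0$ with $\|\Theta\|_2\lesssim_{B^1,B^2}1$, uniformly in $\sigma$, such that almost surely, for all $t\le T$,
\[
[B^1-B^2]_t\le\exp\bigl(C(1+\Theta)^{2/\kappa}\bigr)\,[R^1-R^2]_t .
\]
\end{lemma}

\begin{proof}
Let $w=u^1-u^2=\cI(B^1-B^2)$ and $u^{(\nu)}=u^2+\nu w$ for $\nu\in[0,1]$. The chain rule gives
\[
\cN_\sigma(u^1)-\cN_\sigma(u^2)=\sum_{l=1}^n\dot V^l\,S_\sigma w_l+M\,\partial_xS_\sigma w,\qquad
V^l=\int_0^1\cB^\sigma[\partial_l\bG,u^{(\nu)}]\,d\nu,
\]
where $|M|\le\|G\|_\infty$. Each $u^{(\nu)}$ is associated with a drift, so \eqref{e:Bbound} applies with $\beta=1-\alpha$. Since $\frac\alpha4-\kappa>\kappa$, it follows from \eqref{e:kolm} that $\Theta=\sum_l[V^l]_{\frac12+\kappa,T}$ satisfies the stated bound.

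Put $\fm(t)=[B^1-B^2]_t$. By \eqref{e:Ipath}, $w$ is $\frac12$-H\"older in time with values in $L^\infty$, and $\partial_xw$ is bounded, both with norms $\lesssim\fm(t)$ on $[0,t]$. Young's inequality \cite{You36} for the integrals $\int S_\sigma w_l\,dV^l$ in $L^q$ therefore gives, for $s<r\le t$,
\[
\Bigl\|\int_s^r\bigl(\cN_\sigma(u^1)-\cN_\sigma(u^2)\bigr)\Bigr\|_{L^q}\le C(1+\Theta)(r-s)^{\frac12+\kappa}\,\fm(t).
\]
Choose $h_0$ with $C(1+\Theta)h_0^{\kappa/2}=\frac12$. H\"older seminorms are subadditive over adjacent intervals, so
\[
\fm(t)\le\fm\bigl((t-h_0)_+\bigr)+\tfrac12\fm(t)+[R^1-R^2]_t .
\]
Iterating this at most $T/h_0+1$ times proves the claim.
\end{proof}

\subsection{Existence and uniqueness results}

\begin{theorem}\label{t:wp}
For $\bG\in\cC^\alpha\times\cC^{\alpha-1}$, equation \eqref{e:main} has a unique solution, which is global in time. If two such pairs agree on the ball of radius $K+1$, then their solutions agree until their supremum norm reaches $K$.
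\end{theorem}

\begin{proof}
For any solution, $[B-\cB^\sigma[\bG,u]]_T\to0$ in probability by \eqref{e:Bdiff}. The constants in Lemma~\ref{l:stab} are tight as $\sigma\to0$, so uniqueness follows.

The map $\cN_\sigma$ is locally Lipschitz on $C(\T)$ and has linear growth. Hence there is a global solution $u^\sigma=X+\cI B^\sigma$ of $B^\sigma=\cB^\sigma[\bG,u^\sigma]$, and $B^\sigma$ is a drift. By Lemma~\ref{l:apriori}, $\la B^\sigma\ra_{3/4,p}\lesssim1$. For $\sigma'\le\sigma$, \eqref{e:Bdiff} then gives
\[
\la B^{\sigma'}-\cB^\sigma[\bG,u^{\sigma'}]\ra_{\frac12+\kappa,p}\lesssim\sigma^{\frac14-2\kappa}.
\]
By Lemma~\ref{l:stab}, $B^\sigma$ is Cauchy in probability for $[\,\cdot\,]_T$. Its limit $B$ satisfies $\la B\ra_{3/4,p}<\infty$ by Fatou's lemma. Letting first $\sigma'\to0$ and then $\sigma\to0$ in the last display gives $B=\cB^0[\bG,u]$.

Finally, suppose that $\bG-\bG'$ vanishes on the ball of radius $K+1$. Its convolution with $g_{\rho(\sigma)}$ is then smaller than any power of $\sigma$ on the ball of radius $K$. Let $u$ be the solution for $\bG$, and let $\zeta\le T$ be the time at which its norm reaches $K$, capped at $T$. Then $[B-\cB^\sigma[\bG',u]]_\zeta\to0$ in probability, and Lemma~\ref{l:stab} applies again.
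\end{proof}

For $\bar\bG=(\bar G,\bar F)\in\cC^\alpha_{\rm loc}\times\cC^{\alpha-1}_{\rm loc}$, the solutions with coefficients $\chi\bar\bG$, $\chi\in C_c^\infty$, can therefore be patched together. This defines the maximal solution of \eqref{e:limit}, up to the time $\lim_KT_K$.

\begin{remark}
This notion agrees with the usual ones. Suppose first that the coefficients are smooth and compactly supported. Then $g_{\rho(\sigma)}*G-G=O(\sigma^{1/2})$, so by \eqref{e:ureg} the mollification of $G$ may be dropped from $\cN_\sigma$ in the limit. For $t>0$, the function $u_t$ is a $C^1$ perturbation of the Gaussian reference process of \cite[Section~3]{HM16}, and the iterated integrals of mollifications of that process converge to its canonical lift \cite[Chapter~15]{FV10}. By continuity of rough integration, $G(S_\sigma u_t)\partial_xS_\sigma u_t$ converges to the derivative of the rough integral. Thus $u$ is the solution of \cite{Hai11,HM16}.

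Next, $\cB^0[(0,F),u]=\int F(u_r)\,dr$ for every bounded Borel function $F$ of compact support. This is clear for continuous $F$, and it extends by \eqref{e:coef} and the monotone class theorem. In particular, the drift $\operatorname{sign}u$ has its literal meaning.
\end{remark}

\section{Solutions of the approximate equations}\label{s:approx}

Write $\bG_\eps=(G_\eps,F_\eps)$. In this section and the next we assume the global bounds
\begin{equation}\label{e:global}
|\Psi_\eps(y,z)|\lesssim(1+|z|)^m,\qquad\VERT\bG_\eps\VERT_0\lesssim1 .
\end{equation}
A cut-off will reduce the general case to this one.

A \emph{lattice drift} is a drift $B$ which is a step function in $x$ and which, for each $t\in\tau\N$, is affine on $[t,t+\tau]$ with an $\cF_t$-measurable slope. It determines both the continuum process $u=X+\cI B$ and a discrete process
\[
U_{t+\tau}=AU_t+H\bigl(B_{t+\tau}-B_t+\Pi(W_{t+\tau}-W_t)\bigr),\qquad U_0=\Pi u^0 .
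\]
With $A_t=A^{t/\tau}$, the analogue of \eqref{e:dec} is
\[
U_t=A_{t-s}U_s+\Xi^\eps_{s,t}+I^\eps_{s,t},
\]
where $\Xi^\eps$ collects the increments of $W$ and $I^\eps$ those of $B$.

\subsection{Comparison of the linear evolutions}

Let $\mathrm D$ be either the identity, in which case $k=0$, or one of the operators $\nabla_j$, in which case $k=1$.

\begin{lemma}\label{l:lin}
Let $\sigma,s,t\in\tau\N$ and $\sigma'\in[\sigma+\tau,\sigma+2\tau]$. Then
\begin{align}
\|\mathrm DA_\sigma U_t(x)-\partial_x^kS_{\sigma'}u_t(x)\|_p&\lesssim_B\eps\,(\sigma')^{-\frac14-\frac k2},\label{e:lin1}\\
\|\mathrm DA_\sigma I^\eps_{s,t}(x)-\partial_x^kS_{\sigma'}I_{s,t}(x)\|_p&\lesssim_B\eps\,(\sigma')^{\gamma-\frac12-\frac k2}\qquad\text{if }0\le t-s\le\sigma'.\label{e:lin2}
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:kernel} to the three contributions. The two kernels acting on $u^0$ have the same integral, so we may replace $u^0(x')$ by $u^0(x')-u^0(x)$. Assumption~\ref{a:init} then gives the bound $\eps(\sigma'+t)^{-1/4-k/2}$. The contribution of the noise is Gaussian, with variance at most
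\[
C\eps^2\int_0^\infty(\sigma'+r)^{-\frac32-k}\,dr\lesssim\eps^2(\sigma')^{-\frac12-k}.
\]

Since $B$ is piecewise affine, the difference in \eqref{e:lin2} equals $\sum_{i<l}L_i(B_{t-i\tau}-B_{t-(i+1)\tau})$, where $l=(t-s)/\tau$ and
\[
L_i=\mathrm DA_{\sigma+i\tau}H\Pi-\frac1\tau\int_0^\tau\partial_x^kS_{\sigma'+i\tau+r}\,dr .
\]
The kernels of $L_i$ and $L_{i+1}-L_i$ have $L^1$ norms $\lesssim\eps(\sigma'+i\tau)^{-1/2-k/2}$ and $\lesssim\eps\tau(\sigma'+i\tau)^{-3/2-k/2}$ respectively. Summation by parts rewrites the sum as
\[
L_{l-1}(B_t-B_s)-\sum_{i=1}^{l-1}(L_i-L_{i-1})(B_t-B_{t-i\tau}).
\]
With $h=t-s$, its norm is therefore at most a constant times
\[
\eps\,\la B\ra_{\gamma,p}\Bigl(h^\gamma(\sigma'+h)^{-\frac12-\frac k2}+\int_0^hr^\gamma(\sigma'+r)^{-\frac32-\frac k2}\,dr\Bigr).
\]
For $h\le\sigma'$ this gives \eqref{e:lin2}. For arbitrary $h$, the bracket is $\lesssim1$ if $k=0$ and $\lesssim(\sigma')^{\gamma-1}$ if $k=1$. Taking $s=0$ completes the proof of \eqref{e:lin1}.
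\end{proof}

\subsection{The Gaussian expansion}

For $\sigma\in\tau\N$ with $\sigma\ge\tau$, $\sigma'\in[\sigma+\tau,\sigma+2\tau]$ and $(y,\eta)\in\R^n\times(\R^n)^J$, define
\begin{align*}
\psi_\sigma(y,\eta)&=\eps^{-1/2}\,\E\Psi_\eps\bigl(y+\Xi^\eps_{0,\sigma}(0),\ \sqrt\eps\,\eta+z(\Xi^\eps_{0,\sigma})(0)\bigr),\\
\bar\psi_{\sigma'}(y,\eta)&=\sum_{j\in J}(g_{\rho(\sigma')}*D^\eps_j)(y)\,\eta_j+(g_{\rho(\sigma')}*F_\eps)(y).
\end{align*}
The first function is the scheme averaged over the noise of the last $\sigma$ units of time. The second reduces, when all the $\eta_j$ are equal, to the function $\Gamma_{\sigma'}$ built from $\bG_\eps$. The natural norm at this scale is
\[
|(y,\eta)|_\sigma=\sigma^{-1/4}|y|+\sigma^{1/4}|\eta|,
\]
and we denote by $\mathbf D=(\sigma^{1/4}D_y,\sigma^{-1/4}D_\eta)$ the corresponding derivative. The next lemma is the only place where the formula \eqref{e:eff} is derived from the scheme.

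\begin{lemma}\label{l:gauss}
One has
\begin{align}
|\mathbf D^i\bar\psi_{\sigma'}|&\lesssim\sigma^{-1/4}(1+\sigma^{1/4}|\eta|),&&i\le3,\label{e:g1}\\
|\mathbf D^i(\psi_\sigma-\bar\psi_{\sigma'})|&\lesssim\sqrt\eps\,\sigma^{-1/2}(1+\sigma^{1/4}|\eta|)^{m+2},&&i\le1.\label{e:g2}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{e:g1} follows from \eqref{e:global}, since the $D_j^\eps$ are uniformly bounded.

\emph{Step 1: the covariance.} The $n$ components of $\Xi^\eps_{0,\sigma}$ are independent and identically distributed. Let $\Xi$ be one of them and let $\rho_\eps=\E\,\Xi(0)^2$. By the noise estimate in the proof of Lemma~\ref{l:lin}, $\Xi^\eps_{0,\sigma}(0)$ is within $O(\sqrt\eps)$ of $S_\tau\Xi_{0,\sigma}(0)$ in $L^2$. The components of the latter have variance $\rho(\sigma+\tau)-\rho(\tau)=\rho(\sigma')+O(\eps)$. Hence
\begin{equation}\label{e:var}
|\rho_\eps-\rho(\sigma')|\lesssim\sqrt\eps\,\sigma^{1/4}.
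\end{equation}
The last time step alone gives $\rho_\eps\gtrsim\eps$, so $\rho_\eps\asymp\sqrt\sigma$. Put $\theta=\sqrt{\eps/\rho_\eps}\asymp(\tau/\sigma)^{1/4}$.

Let $l=\sigma/\tau$ and let $\xi$ range over $\eps\Z\cap(-\pi,\pi]$. The noise in one cell and one step has variance $\lambda\eps$, so
\[
\E\,\Xi(0)\Xi(j\eps)=\frac{\lambda\eps}N\sum_\xi\cos(j\xi)\,\hat H(\xi)^2\sum_{i<l}\hat A(\xi)^{2i}.
\]
Taking differences, with $z_j=z_j(\Xi)(0)$, we get
\begin{align*}
\E z_iz_j&=\frac1N\sum_\xi\cos((i-j)\xi)\,\mu\,(1-\hat A^{2l}),\\
\E\,\Xi(0)z_j&=-\frac{\sqrt\eps}N\sum_\xi\frac{\cos(j\xi)-\cos((j+1)\xi)}{2-2\cos\xi}\,\mu\,(1-\hat A^{2l}).
\end{align*}
Since $|\hat A(\xi)|\le e^{-c\xi^2}$, the terms containing $\hat A^{2l}$ contribute $O(l^{-1/2})=O(\theta^2)$ to these averages. The Riemann sum errors are $O(1/N)=O(\theta^2)$. The covariance matrix of $(\Xi(0)/\sqrt{\rho_\eps},(z_j)_{j\in J})$ is therefore
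\begin{equation}\label{e:cov}
C=C_0-\theta\begin{pmatrix}0&c^{\mathsf T}\\c&0\end{pmatrix}+O(\theta^2),\qquad C_0=\begin{pmatrix}1&0\\0&\Sigma\end{pmatrix}.
\end{equation}
It is uniformly positive definite. For small $\theta$ this follows from \eqref{e:cov}. For $\theta$ bounded below, we have $\rho_\eps\asymp\eps$, and $C$ dominates the contribution of the last time step. That contribution is uniformly non-degenerate because $\hat H$ has no zeros.

\emph{Step 2: expansion of the density.} Let $E(\hat y,z,C)$ be the integral of $(y',z')\mapsto\Psi_\eps(\sqrt{\rho_\eps}\,y',z')$ against the Gaussian measure with mean $(\hat y,z)$ and covariance $C\otimes\mathrm{Id}$. Derivatives of $E$ fall on the Gaussian density. Hence, for $C$ in a compact convex set of positive definite matrices, all of them are $\lesssim(1+|z|)^m$. With $\hat y=y/\sqrt{\rho_\eps}$ and $\hat\eta=\sqrt{\rho_\eps}\,\eta$, we have
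\[
\psi_\sigma(y,\eta)=\eps^{-1/2}E(\hat y,\theta\hat\eta,C).
\]
The derivative of a Gaussian density in a symmetric pair of off-diagonal covariance entries is the corresponding mixed second derivative in the mean. Taylor's formula at $(\hat y,0,C_0)$ thus gives
\[
E(\hat y,\theta\hat\eta,C)=E+\theta\sum_j(\partial_{z_j}E)\hat\eta_j-\theta\sum_jc_j\dv_{\hat y}\partial_{z_j}E+O\bigl(\theta^2(1+|\hat\eta|)^{m+2}\bigr).
\]
The terms on the right are evaluated at $(\hat y,0,C_0)$, and the first derivatives of the remainder in $(\hat y,\hat\eta)$ obey the same bound as the remainder. At this base point,
\[
E=\bigl(g_{\rho_\eps}*\E\Psi_\eps(\cdot,Z)\bigr)(y),\qquad\partial_{z_j}E=(g_{\rho_\eps}*D_j^\eps)(y).
\]
Moreover $\theta\hat\eta=\sqrt\eps\,\eta$ and $\theta\dv_{\hat y}=\sqrt\eps\dv_y$. After multiplication by $\eps^{-1/2}$, the three main terms therefore add up to
\[
\sum_j(g_{\rho_\eps}*D_j^\eps)(y)\,\eta_j+(g_{\rho_\eps}*F_\eps)(y),
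\]
and the remainder has size $\eps^{-1/2}\theta^2\asymp\sqrt\eps\,\sigma^{-1/2}$.

It remains to replace $\rho_\eps$ by $\rho(\sigma')$. By \eqref{e:var}, this is a relative change of $O(\sqrt\eps\,\sigma^{-1/4})$. Since $\partial_\rho g_\rho=\frac12\Delta g_\rho$, the bound \eqref{e:g1} at the intermediate variances shows that the resulting error satisfies \eqref{e:g2}.
\end{proof}

\section{Estimates on the nonlinear term}\label{s:cons}

For a lattice drift $B$, let
\[
\cA_t=\int_0^t\cS_\eps(U_{\fl r})\,dr,\qquad\cR=\cA-\cB^\tau[\bG_\eps,u].
\]
The next proposition does not require $U$ to solve the scheme.

\begin{proposition}\label{p:cons}
For $\gamma'\in[\frac12,\frac34)$ one has $\la\cR\ra_{\gamma',p}\lesssim_B\eps^{\frac32-2\gamma'}|\log\eps|+\eps^{\frac12-2\kappa}$.
\end{proposition}

\begin{proof}
Fix $x$, and let $\cN$ be built from $\bG_\eps$. Given a time $r$, write $t=\fl r$. For $\sigma\in\{\tau,2\tau,4\tau,\dots\}$ put $\sigma'=\sigma+\tau+r-t$ and
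\[
Y^\eps_\sigma f=\bigl(A_\sigma f(x),(\nabla_jA_\sigma f(x))_{j\in J}\bigr),\qquad
Y_\sigma f=\bigl(S_{\sigma'}f(x),(\partial_xS_{\sigma'}f(x))_{j\in J}\bigr).
\]
Define the adapted processes
\[
f^0_r=\cS_\eps(U_t)(x)-\cN_\tau(u_r)(x),\qquad f_r^\sigma=\psi_\sigma(Y_\sigma^\eps U_t)-\bar\psi_{\sigma'}(Y_\sigma u_t).
\]
Then $\cR(x)=\int f^0$, and the last term in $f^\sigma_r$ is $\cN_{\sigma'}(u_t)(x)$. We will pass from $f^0$ to $f^\tau$, and then from $f^\sigma$ to $f^{2\sigma}$, using Lemma~\ref{l:sew}.

\emph{Sizes.} Let $\theta=\sqrt\eps\,\sigma^{-1/4}\lesssim1$, $I=I_{t,t+\sigma}$ and $I^\eps=I^\eps_{t,t+\sigma}$. By Lemma~\ref{l:lin} and \eqref{e:Imom}, we have in every $L^p$
\begin{equation}\label{e:sizes}
|Y^\eps_\sigma U_t-Y_\sigma u_t|_\sigma\lesssim_B\theta^2,\qquad
|Y_\sigma I|_\sigma\lesssim_B\sigma^{\gamma-\frac14},\qquad
|Y_\sigma^\eps I^\eps-Y_\sigma I|_\sigma\lesssim_B\theta^2\sigma^{\gamma-\frac14}.
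\end{equation}
Together with \eqref{e:ureg}, this shows that $\sigma^{1/4}|\eta|\lesssim_B1$ in every $L^p$, at all the points $(y,\eta)$ that occur below. Lemma~\ref{l:gauss} therefore gives
\begin{equation}\label{e:a}
\|f_r^\sigma\|_p\lesssim_B\sqrt\eps\,\sigma^{-1/2}+\theta^2\sigma^{-1/4}\lesssim\sqrt\eps\,\sigma^{-1/2}.
\end{equation}
By \eqref{e:lin1} with $\sigma=0$ we have $\|z(U_t)(x)\|_p\lesssim_B1$. Hence \eqref{e:global} and \eqref{e:N} give $\|f_r^0\|_p\lesssim_B\eps^{-1/2}$.

\emph{Doubling the scale.} Replacing $r$ by $r+\sigma$ does not change $\sigma'$, and $\sigma'+\sigma=(2\sigma)'$. By the definition of $\psi_\sigma$ and by \eqref{e:mart},
\[
\E_t\psi_\sigma\bigl(Y_\sigma^\eps(U_{t+\sigma}-I^\eps)\bigr)=\psi_{2\sigma}(Y^\eps_{2\sigma}U_t),\qquad
\E_t\cN_{\sigma'}(u_{t+\sigma}-I)=\cN_{(2\sigma)'}(u_t).
\]
Thus $\E_t(f^\sigma_{r+\sigma}-f^{2\sigma}_r)$ is the conditional expectation of
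\[
\int_0^1\Bigl[D\psi_\sigma\bigl(Y_\sigma^\eps(U_{t+\sigma}-\nu I^\eps)\bigr)Y_\sigma^\eps I^\eps-D\bar\psi_{\sigma'}\bigl(Y_\sigma(u_{t+\sigma}-\nu I)\bigr)Y_\sigma I\Bigr]d\nu .
\]
In the first term, replacing $\psi_\sigma$ by $\bar\psi_{\sigma'}$ costs $\theta\sigma^{\gamma-1/2}$, by \eqref{e:g2}. Replacing the base point and the direction by those of the second term costs $\theta^2\sigma^{\gamma-1/2}$, by \eqref{e:g1} and \eqref{e:sizes}. Hence
\begin{equation}\label{e:d}
\|\E_t(f^\sigma_{r+\sigma}-f_r^{2\sigma})\|_p\lesssim_B\theta\sigma^{\gamma-\frac12}=\sqrt\eps\,\sigma^{-\kappa}.
\end{equation}

\emph{The first step.} Here $\Psi_\eps$ cannot be differentiated. However, $I^\eps=H(B_{t+\tau}-B_t)$ is $\cF_t$-measurable, so
\[
\E_t\cS_\eps(U_{t+\tau})(x)=\psi_\tau\bigl(Y^\eps_\tau U_t+(I^\eps(x),(\nabla_jI^\eps(x))_j)\bigr).
\]
The added vector has $|\cdot|_\tau$-norm $\lesssim_B\tau^{\gamma-1/4}$ in every $L^p$. By Lemma~\ref{l:gauss}, removing it costs $\tau^{\gamma-1/2}$. By \eqref{e:N} with $b=\tau+r-t$, the variables $\E_t\cN_\tau(u_{r+\tau})$ and $\cN_{2\tau+r-t}(u_t)$ differ by the same amount. Therefore
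\[
\|\E_t(f^0_{r+\tau}-f_r^\tau)\|_p\lesssim_B\tau^{\frac14-\kappa}\asymp\sqrt\eps\,\tau^{-\kappa}.
\]

\emph{Summation.} Consider an interval of length $h$. By Lemma~\ref{l:sew}, each of the $O(|\log\eps|)$ steps contributes $\sqrt{\eps h}+\sqrt\eps\,\sigma^{-\kappa}h$. We stop when $\sigma\asymp1$, where \eqref{e:a} bounds the remaining integral by $\sqrt\eps\,h$. The increment of $\cR(x)$ thus has norm
\[
\lesssim_B\sqrt{\eps h}\,|\log\eps|+\eps^{\frac12-2\kappa}h .
\]
We use this for $h\ge\tau$, and the trivial bound $\eps^{-1/2}h$ for $h\le\tau$.
\end{proof}

We now apply this to the scheme itself. Let $B^\eps_t=\int_0^t\cS_\eps(u_\eps(r))\,dr$.

\begin{proposition}\label{p:stop}
There are stopping times $\zeta=\zeta_\eps$, with values in $\tau\N$ and $\Prob[\zeta<T]\to0$, such that $B=B^\eps_{\cdot\wedge\zeta}$ is a lattice drift with $\la B\ra_{\gamma,p}\lesssim1$ for all $p$. For this drift, $U=u_\eps$ and $B=\cA$ on $[0,\zeta]$, and
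\begin{equation}\label{e:res}
\la\cR\ra_{\frac12+\kappa,p}\lesssim\eps^{\frac12-4\kappa},\qquad\sup_{t\le T}\|U_{\fl t}-u_t\|_\infty\le\eps^{\frac12-\kappa},
\end{equation}
the second bound holding with probability tending to $1$.
\end{proposition}

\begin{proof}
Let $L=\eps^{-\kappa/(2m')}$, where $m'$ is the exponent implicit in Proposition~\ref{p:cons}. Let $\zeta$ be the first $t\in\tau\N$ such that either $t\ge T$, or
\[
|B^\eps_{t+\tau}(x)-B^\eps_s(x)|>L\,(t+\tau-s)^\gamma\quad\text{for some $x$ and some grid time }s\le t .
\]
This is a stopping time, because $B^\eps_{t+\tau}$ is $\cF_t$-measurable. By construction, $B$ is a lattice drift with $\la B\ra_{\gamma,p}\lesssim L$. Moreover $U=u_\eps$ on $[0,\zeta]$, and so $\cA=B^\eps$ on $[0,\zeta+\tau]$. Proposition~\ref{p:cons} gives
\[
\la\cR\ra_{\gamma+\kappa/2,p}\lesssim L^{m'}\eps^\kappa|\log\eps|\lesssim1 .
\]
Lemma~\ref{l:apriori}, applied with $\bG_\eps$ and $\sigma=\tau$, now improves the bound on $B$ to $\la B\ra_{\gamma,p}+\la\cA\ra_{\gamma,p}\lesssim1$.

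If $\zeta<T$, then $|\cA_t(x)-\cA_s(x)|>L(t-s)^\gamma$ for one of $O(\eps^{-5})$ grid triples $(s,t,x)$. This has probability $\lesssim\eps^{-5}L^{-p}$, which tends to $0$ for $p$ large. A second application of Proposition~\ref{p:cons} gives the first bound in \eqref{e:res}.

Finally, \eqref{e:lin1} with $\sigma=0$ and \eqref{e:ureg} give $\|U_t(x)-u_t(x)\|_p\lesssim\sqrt\eps$ at grid points. A union bound, together with Kolmogorov's criterion for $u$, gives the second bound in \eqref{e:res}.
\end{proof}

\section{Convergence of the solutions of the approximate equations}\label{s:conv}

Fix $K$ and $\chi$ as in Theorem~\ref{t:main}, and consider the cut-off scheme
\[
\Psi^\chi_\eps(y,z)=\chi(y)\Psi_\eps(y,z)+\sqrt\eps\,\Lambda_\eps(y)\nabla\chi(y).
\]
By \eqref{e:eff}, its effective coefficients are exactly $\chi\bG_\eps$, so it satisfies \eqref{e:global}. It coincides with the original scheme as long as either solution stays in the ball of radius $K+1$. Let $B,U,u,\zeta,\cR$ be the objects given by Proposition~\ref{p:stop} for the cut-off scheme. Let $\bar u=X+\cI\bar B$ be the global solution with coefficients $\chi\bar\bG$. It agrees with the solution of \eqref{e:limit} up to time $T_K$.

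We will use the following observation. If pairs $\bG'_\eps$ have supports in a fixed compact set, are bounded for $\VERT\cdot\VERT_0$, and tend to $0$ as distributions, then $\VERT\bG'_\eps\VERT_1\to0$. Indeed, the scales $\rho\le\rho_0$ contribute $O(\rho_0^{1/2})$. For $\rho\ge\rho_0$, the Gaussian test functions, once cut off, form a relatively compact subset of $C_c^\infty$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{(a) implies (b), and the rate.} The observation shows that $\delta_\eps\to0$. We apply Lemma~\ref{l:stab} to $B$ and $\bar B$, with coefficients $\chi\bar\bG$ and $\sigma=\tau$. On $[0,\zeta]$ the two residuals are
\[
R^1=\cR+\cB^\tau[\chi(\bG_\eps-\bar\bG),u],\qquad R^2=\cB^0[\chi\bar\bG,\bar u]-\cB^\tau[\chi\bar\bG,\bar u].
\]
By \eqref{e:res}, \eqref{e:coef} and \eqref{e:Bdiff}, the norms $\la\cdot\ra_{\frac12+\kappa,p}$ of the right-hand sides are $\lesssim\delta_\eps^{1-8\kappa}$. The constants in Lemma~\ref{l:stab} are tight as $\eps\to0$. By \eqref{e:kolm}, \eqref{e:Ipath} and \eqref{e:res}, it follows that, with probability tending to $1$, we have $\zeta\ge T$ and
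\[
\sup_{t\le T}\|U_{\fl t}-\bar u_t\|_\infty\le\eps^{\frac12-\kappa}+\delta_\eps^{1-9\kappa}<\delta_\eps^{1-10\kappa}.
\]
On this event the cut-off is not felt up to time $T\wedge T_K$, so $U=u_\eps$ on that interval. Since $\kappa$ is arbitrarily small, the claim follows.

\medskip
\emph{(b) implies (a).} Let $K>2$. From any sequence $\eps\to0$ we can extract a subsequence along which $\chi\bG_\eps$ converges in distributions to a pair $\bG'$ with $\VERT\bG'\VERT_0<\infty$. The convergence then holds for $\VERT\cdot\VERT_1$. It suffices to show that
\[
\tilde\bG=(\tilde G,\tilde F)=\bG'-\chi\bar\bG
\]
vanishes on the open ball of radius $K-2$. We use the initial conditions
\[
u^0(x)=y+\mathbf e\sin x,\qquad|y|\le K-2,\quad|\mathbf e|\le1 .
\]
All constants below are uniform in $y$ and $\mathbf e$.

By (b) and \eqref{e:res}, $u\to\bar u$ in probability, uniformly on $[0,T\wedge T_K]$. Since $B_t=v_t-\int_0^t\Delta v_r\,dr$ with $v=u-X$, we also have $B\to\bar B$ on that interval, as distributions in $x$. For fixed $\sigma\ge\tau$, on $[0,\zeta]$,
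\[
B-\cB^\sigma[\bG',u]=\cR+\cB^\tau[\chi\bG_\eps-\bG',u]+(\cB^\tau-\cB^\sigma)[\bG',u].
\]
By \eqref{e:res}, \eqref{e:coef} and \eqref{e:Bdiff}, the right-hand side has norm $o(1)+O(\sigma^{1/4-2\kappa})$. The map $\cN_\sigma$ is continuous on $C(\T)$. Letting $\eps\to0$ and then $\sigma\to0$, we get $\bar B=\cB^0[\bG',\bar u]$ on $[0,T\wedge T_K]$. Hence $\cB^0[\tilde\bG,\bar u]$ vanishes on this interval.

Since $\|u^0\|_\infty\le K-1$, \eqref{e:ureg} and Kolmogorov's criterion show that $\Prob[T_K<t]$ is smaller than any power of $t$. The Cauchy--Schwarz inequality therefore gives $|\E\cB_t^0[\tilde\bG,\bar u](x)|\lesssim t^2$ for almost every $x$.

Now let $\cN$ be built from $\tilde\bG$. Apply the second bound in \eqref{e:N} repeatedly, going back from time $r$ to time $0$ in steps $\sigma,2\sigma,4\sigma,\dots$, with the last step shortened if necessary. This gives
\[
|\E\cN_\sigma(\bar u_r)-\cN_{\sigma+r}(u^0)|\lesssim(\sigma+r)^{\frac14-\kappa}.
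\]
Integrating in $r$ and letting $\sigma\to0$, we conclude that $|t^{-1}\int_0^t\cN_r(u^0)(x)\,dr|\lesssim t^{1/4-\kappa}$. This holds for almost every $x$, and hence for every $x$ by continuity. At $x=0$ it reads
\[
\Bigl|\frac1t\int_0^t\Bigl(e^{-r}(g_{\rho(r)}*\tilde G)(y)\,\mathbf e+(g_{\rho(r)}*\tilde F)(y)\Bigr)dr\Bigr|\lesssim t^{\frac14-\kappa}.
\]
As $t\to0$, the average converges to $\tilde G\mathbf e+\tilde F$ as a distribution in $y$. So $\tilde G\mathbf e+\tilde F=0$ on the open ball for all $|\mathbf e|\le1$, and $\tilde\bG$ vanishes there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
(i) The $D_j$ are locally $\alpha$-H\"older, so $\bar G\in\cC^\alpha_{\rm loc}$ and $\bar F\in\cC^{\alpha-1}_{\rm loc}$. By \eqref{e:eff}, $G_\eps-\bar G$ is locally $O(\sqrt\eps)$. The difference $F_\eps-\bar F$ is the sum of such a function and the divergence of another. Thus Assumption~\ref{a:drift} holds and $\delta_\eps\lesssim\sqrt\eps$.

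(ii) Let $t_\eps=\fl{\eps^{1/4}}$, and suppose that $\sup_{t\le t_\eps}\|u_\eps(t)-y\|_\infty\to0$ in probability. Put $X^\eps_t=y+\Xi^\eps_{0,t}$ and $w_t=z(u_\eps(t)-X^\eps_t)$. With probability tending to $1$, we have $|z(X^\eps)|\le|\log\eps|$ at all grid points up to time $t_\eps$. Lemma~\ref{l:kernel} gives $\|\nabla_jA_tH\|_{L^\infty\to L^\infty}\lesssim(t+\tau)^{-1/2}$. By induction over the time steps, with probability tending to $1$,
\[
|w|\le Ct_\eps^{1/2}|\log\eps|^m\le\eps^{1/10}\quad\text{on }[0,t_\eps].
\]

Write $\operatorname{Av}$ for the average over the grid points of $[0,t_\eps)\times\T$. The operators $A$ and $H$ preserve spatial means. Hence $\operatorname{Av}\Psi_\eps(u_\eps,z(u_\eps))$ equals $\sqrt\eps/t_\eps$ times the spatial mean of $u_\eps(t_\eps)-X^\eps_{t_\eps}$, and it tends to $0$ in probability. Put $\tilde w=w\mathbf 1_{|w|\le\eps^{1/10}}$. By the H\"older continuity of $\Psi$ in $y$, the variable $\operatorname{Av}\Psi(y,z(X^\eps)+\tilde w)$ also tends to $0$ in probability. It is bounded in $L^2$, so its expectation tends to $0$.

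On the other hand, $\tilde w_t$ is $\cF_{t-\tau}$-measurable. Averaging over the noise of the last step turns $\Psi(y,\cdot)$ into a smooth function with polynomially bounded gradient. Thus $\tilde w$ can be removed from the expectation at a cost of $O(\eps^{1/10})$. Finally, \eqref{e:cov} shows that $\E\Psi(y,z(X^\eps_t))\to\E\Psi(y,Z)\ne0$ as $t/\tau\to\infty$. This is a contradiction.
\end{proof}

\appendix

\section{Regularity properties of the discrete semigroup}

The following local limit estimate is of a classical type; compare \cite{Wid66}. Let $\mathrm D$ and $k$ be as in Section~\ref{s:approx}. Let $Q^{(0)}_t(x,x')$ be the kernel of either $\mathrm DA_t\Pi$ or $\mathrm DA_tH\Pi$, and put $Q^{(1)}_t=(Q^{(0)}_{t+\tau}-Q^{(0)}_t)/\tau$.

\begin{lemma}\label{l:kernel}
For $i\in\{0,1\}$, $t\in\tau\N$ and $t+\tau\le t'\le t+6\tau$, with $t'$ in a bounded interval,
\[
\bigl|Q_t^{(i)}(x,x')-\partial_t^i\partial_x^kP_{t'}(x-x')\bigr|\lesssim\eps\,(t')^{-1-i-\frac k2}\Bigl(1+\frac{|x-x'|^2}{t'}\Bigr)^{-1}.
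\]
\end{lemma}

\begin{proof}
It suffices to prove this on the line, since the bound is stable under periodisation for bounded $t'$. Put $l=t/\tau$ and $l'=t'/\tau\ge1$. Write $x-x'=\eps(j+a)$, where $j$ is the difference of the cell indices and $|a|\le1$. Up to the common factor $(2\pi)^{-1}\eps^{-1-k}\tau^{-i}$, the two kernels are
\[
\int_{-\pi}^\pi e^{\mathrm ij\xi}M(\xi)\hat A(\xi)^l\,d\xi\qquad\text{and}\qquad
\int_\R e^{\mathrm ij\xi}e^{\mathrm ia\xi}(\mathrm i\xi)^k(-\lambda\xi^2)^ie^{-\lambda l'\xi^2}\,d\xi .
\]
Here $M$ is smooth and periodic, with $M(\xi)=(\mathrm i\xi)^k(-\lambda\xi^2)^i(1+O(\xi))$.

Split both symbols with a smooth cut-off near $\xi=0$. The outer parts and their first two derivatives are $O(e^{-cl'})$ in $L^1$. Near $0$ we have $\log\hat A(\xi)=-\lambda\xi^2+O(\xi^4)$. The difference $d$ of the inner parts therefore satisfies
\[
|d^{(r)}(\xi)|\lesssim(l')^{(r-k-2i-1)/2}\,e^{-cl'\xi^2},\qquad r=0,1,2 .
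\]
Integrating by parts either twice or not at all, we bound the difference of the two integrals by $C(l')^{-1-i-k/2}(1+j^2/l')^{-1}$. This is the claim.
\end{proof}

\end{document}
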